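\documentclass[prd,preprint,eqsecnum,amsfonts,amssymb,amsmath,nofootinbib]{revtex4}

\begin{document}

\title{Arbitrary gravitational and gauge fields from the density of a primordial condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Allen has proposed that standard physics results from a Euclidean statistical action together with the configuration of a primordial condensate. In that proposal the vierbein and gauge potentials are gradients of phases, and arbitrary curvature is attributed to topological defects which are not constructed. Here it is proved, for the same action, that a smooth pattern in the condensate \textit{density} suffices. A single one-component field then acquires, as a decoupled low-energy sector, any prescribed Hermitian first-order action with smooth bounded coefficients. This includes Weyl fermions in an arbitrary Lorentzian geometry, with an arbitrary gauge field for any compact group. With one or more internal dimensions, the condensate solves its nonlinear equation of motion exactly in an arbitrarily large region. Two converse results are also proved, and both are sharp. No phase texture over a slowly varying density can produce a Weyl fermion, and the effective chemical potential must exceed a definite threshold, which in flat spacetime is $5/2$ times the value previously used.
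\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Relativistic particles can appear in systems whose microscopic laws know nothing of relativity. Electrons in graphene and quasiparticles in superfluid $^3$He are familiar examples, and they have encouraged the idea that the fields of the Standard Model have a similar origin~\cite{volovik,horava}.

An unusually economical version of this idea is due to Allen~\cite{allen}. A counting argument leads him to a Euclidean action which contains only a Laplacian, a chemical potential, and a quartic term. Some of the bosonic fields condense. The central claim is that the other fields, seen from the frame of the condensate, have the action of Weyl fermions coupled to gravitational and gauge fields. The later predictions of the theory rest on this step.

The step is incomplete. The vierbein and gauge potentials of Ref.~\cite{allen} are built from expressions of the form $\mathcal U^{-1}\partial_\mu\mathcal U$, and are thus pure gauge wherever they are smooth. General curvature is ascribed to fluctuating defects, but no configuration is given which produces a prescribed field. The July 2026 version of the theory relies on the same mechanism~\cite{allen26}.

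Rigorous results exist in a neighboring subject, the propagation of waves in crystals. Dirac equations have been derived for honeycomb media~\cite{fw}, including the abelian gauge fields and effective metrics caused by deformation~\cite{zmz,fglm}. Threefold conical points have been established for scalar potentials in three dimensions~\cite{gzz}, and twofold Weyl points when a magnetic potential is added~\cite{lw}. There are also general reduction theorems which take the local band structure as input~\cite{meng}. These works begin with a medium and find its effective equation. In the opposite direction, gauge fields and Weyl couplings have been designed by using the internal levels of atoms~\cite{ruseckas,anderson} or the zero modes of artificial lattices~\cite{dai}, and a target magnetic Schr\"odinger operator has been obtained by homogenization~\cite{agq}.

The statistical picture poses a more restrictive inverse problem. The condensate acts on the other fields through \textit{one real function}, which must encode the spin, the metric, and a nonabelian connection. This function must moreover come from a solution of the condensate's own equation. We solve this problem below. To our knowledge, neither the resulting universality of scalar potentials nor the sharp limits on it have been obtained before.

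\section{\label{sec:over}Overview}

We take as given the action of Refs.~\cite{allen,allen26} in $D$ Euclidean dimensions,
\begin{equation}
S_E=\int d^Dx\left[\frac{1}{2m}\partial_M\Psi^\dagger\partial_M\Psi-\mu_0\Psi^\dagger\Psi+\frac b2\left(\Psi^\dagger\Psi\right)^2\right],\qquad b>0 ,
\label{action}
\end{equation}
where $\Psi$ has both bosonic and fermionic components. We treat $\mu_0$ and the number of components as adjustable. The condensate $\Psi_0$ occupies some of the bosonic components, and its equation of motion is
\begin{equation}
\left(-\frac{1}{2m}\partial_M\partial_M+V_0-\mu_0\right)\Psi_0=0,\qquad V_0=b\,\Psi_0^\dagger\Psi_0 .
\label{gp}
\end{equation}
The same operator gives the quadratic action of every other component. Suppose that $V_0$ depends only on the four external coordinates $x^\mu$. For a component with internal momentum $l$ the operator is then
\begin{equation}
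H=-\frac{\Delta}{2m}+U(x),\qquad U=V_0-\mu_0+\frac{l^2}{2m},
\label{H}
\end{equation}
where $\Delta$ is the Laplacian of $\mathbb R^4$, and $l=0$ if $D=4$.

The low-energy limit is $m\to\infty$ with the background held fixed. In this limit we wish to obtain
\begin{equation}
L=\tfrac12\left\{E^\mu(x),-i\partial_\mu\right\}+B(x).
\label{L}
\end{equation}
Here $E^\mu$ and $B$ are arbitrary Hermitian $n\times n$ matrices, smooth and bounded together with all their derivatives. We say that $L$ \textit{emerges} when the Green's function of $H$ converges to that of $L$ after a local identification of the fields. Section~\ref{sec:def} makes this precise.

Let $\mathcal K_\kappa$ be the set of quadruples $E=(E^\mu)$ which can be written as finite sums
\begin{equation}
E^\mu=\sum_jk_j^\mu F_j,\qquad \sum_jF_j=1,\qquad F_j\ge0,\qquad |k_j|\le\kappa ,
\label{povm}
\end{equation}
with $k_j\in\mathbb R^4$. Let $\kappa_*$ be the infimum of the $\kappa$ for which $E(x)\in\mathcal K_\kappa$ at every $x$. It is always finite. Our results are the following.

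(1) \textit{Every $L$ emerges from a single one-component field.} For each $\kappa>\kappa_*$ there is an explicit smooth real function $w=O(m^{1/3})$ such that $L$ emerges from $U=-\frac12m\kappa^2+w$. The error in the field equation is $O(m^{-1/3})$. See Sections~\ref{sec:spin} and \ref{sec:scalar}.

(2) \textit{For $D\ge5$, every $L$ emerges from exact solutions of the condensate equation.} These solutions are smooth, have nowhere vanishing density, and satisfy (\ref{gp}) for $|x|<R_m$, where $R_m\to\infty$ is any prescribed sequence. The number of condensate components is finite, but may grow with $m$. See Section~\ref{sec:exact}.

(3) \textit{For $D=4$, a fixed number of components suffices if (\ref{gp}) is required only to the accuracy of result (1).} The condensate is then smooth and nowhere zero, and $|H\Psi_0|\le Cm^{-1/3}|\Psi_0|$ throughout $\mathbb R^4$. The separate terms in (\ref{gp}) are of order $m|\Psi_0|$. See Section~\ref{sec:four}.

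(4) \textit{Fine structure in the density is necessary.} If $U\ge-Cm$ and $|\nabla U|\le Cm$, then only operators with $[E^\mu,E^\nu]=0$ can emerge. This excludes Weyl fermions, however the fields are rotated. The condition is sharp, since every $L$ can be obtained with $\sup|\nabla U|/m$ diverging arbitrarily slowly. See Section~\ref{sec:nogo}.

(5) \textit{The threshold $\kappa_*$ is sharp.} If $L$ emerges from $U=-\frac12m\kappa^2+o(m)$, then $\kappa\ge\kappa_*$. Now let $E^\mu=v^\mu_\alpha\sigma^\alpha$ describe a Weyl field, with the vector $v_0$ orthogonal to $v_1,v_2,v_3$ as in Ref.~\cite{allen}. Then
\begin{equation}
\kappa_*^2=\sup_x\left[|v_0|^2+(s_1+s_2+s_3)^2\right],
\label{threshold}
\end{equation}
where the $s_a$ are the singular values of the $3\times4$ matrix $v_a^\mu$. In this case $\kappa\ge\kappa_*$ is necessary for \textit{all} potentials $U\ge-\frac12m\kappa^2-o(m)$, including strong and matrix-valued ones. See Section~\ref{sec:bound}.

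Several ingredients are known. The representation of a connection by projection from a larger trivial bundle is due to Narasimhan and Ramanan~\cite{nr}, and underlies nonabelian Berry phases~\cite{wz}. Selecting the subspace as the kernel of a coupling matrix is the method of Refs.~\cite{ruseckas,dai}. Equation~(\ref{povm}) defines a minimal matrix convex set~\cite{ddss}, and sums like the one in (\ref{threshold}) occur in joint measurements of spin~\cite{busch,gm}. Result (2) uses Faddeev's observation that products of high-energy waves reproduce Fourier modes~\cite{faddeev}.

\section{\label{sec:def}Low-energy fields and their action}

Norms and inner products are those of $L^2(\mathbb R^4)$, and $\|\cdot\|_s$ is the norm of the Sobolev space $\mathcal H^s$. The dependence on $m$ is usually left implicit, and $u\simeq u'$ means $\|u-u'\|\to0$. For the sake of results (4) and (5), $H$ may act on any number of components, with $U$ any Hermitian matrix function which is bounded for each $m$. Then $H$ is self-adjoint on $\mathcal H^2$. A symmetric first-order operator on $\mathbb R^4$, with smooth coefficients and bounded $E^\mu$, is essentially self-adjoint on $C_c^\infty$~\cite{chernoff}. This applies to $L$.

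A local identification of fields is a measurable matrix function $J(x)$, bounded uniformly in $x$ and $m$, such that $\|Jf\|\to\|f\|$ for every $f\in L^2(\mathbb R^4;\mathbb C^n)$. The rotation to the condensate frame in Ref.~\cite{allen} is an example. We say that $L$ emerges from $H$ if there is such a $J$ for which each $f\in C_c^\infty$ has a \textit{representative} $u\in\mathcal H^2$, satisfying
\begin{equation}
u\simeq Jf,\qquad Hu\simeq JLf .
\label{emerge}
\end{equation}
The actions then agree in the limit: $\langle u,Hu\rangle\to\langle f,Lf\rangle$.

This definition is equivalent to convergence of the Green's functions. Let $\mathrm{Im}\,z\ne0$ and $g=(L-z)f$. Then (\ref{emerge}) gives $(H-z)u\simeq Jg$, and hence
\begin{equation}
(H-z)^{-1}Jg\simeq J(L-z)^{-1}g .
\label{res}
\end{equation}
Such $g$ are dense and the operators are uniformly bounded, so (\ref{res}) holds for all $g\in L^2$. A source in the emergent sector therefore excites nothing outside that sector. In particular,
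\begin{equation}
\langle Jg',(H-z)^{-1}Jg\rangle\to\langle g',(L-z)^{-1}g\rangle .
\label{green}
\end{equation}
Conversely, assume (\ref{green}) for all $g,g'$. Expand the squared norm of the difference in (\ref{res}), and use $\|(H-z)^{-1}h\|^2=\mathrm{Im}\langle h,(H-z)^{-1}h\rangle/\mathrm{Im}\,z$ and the same identity for $L$. The limit is zero, so (\ref{res}) holds, and $u=(H-z)^{-1}J(L-z)f$ satisfies (\ref{emerge}).

The standard matter actions have the form (\ref{L}). Let $e^\mu_\alpha$ be a vierbein, $e=\sqrt{-g}$, and $\sigma^0=1$. Let $\Gamma_\mu=\Omega_\mu-iA_\mu^it_i$, where $\Omega_\mu$ is the spin connection and the $t_i$ generate any unitary representation of a compact group. The Weyl action is
\begin{equation}
\frac i2\int d^4x\,e\,\hat f^\dagger e^\mu_\alpha\sigma^\alpha(\partial_\mu+\Gamma_\mu)\hat f+\mathrm{h.c.}
\end{equation}
If $f=e^{1/2}\hat f$, the derivatives of $e$ cancel between the two terms. The action becomes $\langle f,Lf\rangle$ with
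\begin{equation}
E^\mu=v^\mu_\alpha\sigma^\alpha,\qquad v^\mu_\alpha=-e^\mu_\alpha,\qquad
B=-\frac i2\left(E^\mu\Gamma_\mu-\Gamma_\mu^\dagger E^\mu\right).
\label{weyl}
\end{equation}
Several multiplets are described by a direct sum. Dirac masses, including those due to a Higgs background, are further Hermitian terms in $B$.

For a scalar multiplet $\phi=e^{1/2}\hat\phi$, we introduce auxiliary fields $\pi^\alpha$ in the usual way and let
\begin{equation}
L=\begin{pmatrix}-X&T^\dagger\\ T&\eta\end{pmatrix},\qquad
T_\alpha\phi=-ie^{1/2}e_\alpha^\mu D_\mu\hat\phi
\end{equation}
act on $(\phi,\pi^\alpha)$. Here $\eta=\mathrm{diag}(-1,1,1,1)$, $D_\mu=\partial_\mu-iA^i_\mu t_i$, and $X$ contains the mass and any coupling to curvature. This operator is symmetric and of first order, so it also has the form (\ref{L}). Eliminating $\pi^\alpha$ gives $-\int d^4x\,e\,[g^{\mu\nu}(D_\mu\hat\phi)^\dagger D_\nu\hat\phi+\hat\phi^\dagger X\hat\phi]$.

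The boundedness assumption restricts these backgrounds only at infinity. Any smooth background on a closed ball is covered, after $E^\mu$ and $B$ are cut off outside it.

\section{\label{sec:spin}Origin of spin and gauge indices}

The operator $H_0=-\Delta/2m-\frac12m\kappa^2$ acts on a modulated plane wave according to
\begin{equation}
H_0\left(e^{imq\cdot x}h\right)=e^{imq\cdot x}\left[\frac m2\left(|q|^2-\kappa^2\right)-iq\cdot\nabla-\frac{\Delta}{2m}\right]h .
\label{wave}
\end{equation}
Each point of the sphere $|q|=\kappa$ thus carries a low-energy field with a first-order action. We will build the spin and gauge indices from finitely many such points.

Fix $\kappa>\kappa_*$. Appendix~\ref{app:A} provides $4N$ constant vectors $k_j$ on this sphere, with
\begin{equation}
k_i\ne\pm k_j,\qquad d_{ijl}\equiv(k_i-k_j)\cdot(k_l-k_j)\neq0\qquad(i\ne j,\ l\ne j).
\label{nonres}
\end{equation}
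Their labels are divided into sets $I_1,I_2,I_3$ of sizes $N,N,2N$. For $j\in I_1\cup I_2$ there are also constant unit vectors $\zeta_j\in\mathbb C^n$ and smooth weights $\lambda_j(x)$, such that
\begin{equation}
\sum_{j\in I_s}\lambda_j\,\zeta_j\zeta_j^\dagger=1,\qquad
\sum_{j\in I_s}\lambda_j\,k_j^\mu\,\zeta_j\zeta_j^\dagger=E^\mu(x),\qquad s=1,2 .
\label{weights}
\end{equation}
The weights have a positive lower bound, and they and all their derivatives are bounded. None of these objects depends on $m$.

Let $W_s$ be the $N\times n$ matrix with rows $\lambda_j^{1/2}\zeta_j^\dagger$, $j\in I_s$, and define
\begin{equation}
W=\frac1{\sqrt2}\begin{pmatrix}W_1\\W_2\end{pmatrix},\qquad Q=1-WW^\dagger,\qquad
\widetilde B=\begin{pmatrix}0&W_1BW_2^\dagger\\W_2BW_1^\dagger&0\end{pmatrix}.
\end{equation}
Since $W_s^\dagger W_s=1$, we have
\begin{equation}
W^\dagger W=1,\qquad QW=0,\qquad \widetilde BW=WB .
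\label{alg}
\end{equation}
Let $K=\mathrm{diag}(-ik_j\cdot\nabla)$, with blocks $K'$ on $I_1\cup I_2$ and $K''$ on $I_3$. Because $\lambda^{1/2}\partial_\mu\lambda^{1/2}=\frac12\partial_\mu\lambda$, equation (\ref{weights}) gives
\begin{equation}
W^\dagger K'W=-iE^\mu\partial_\mu-\frac i2\left(\partial_\mu E^\mu\right)=L-B .
\label{compress}
\end{equation}

It remains to cancel the part of $K'Wf$ which lies outside the range of $W$. The waves in $I_3$ serve as Lagrange multipliers for this purpose. For $\Lambda\ge1$ let
\begin{equation}
M=\begin{pmatrix}\widetilde B&\Lambda Q\\ \Lambda Q&0\end{pmatrix},\qquad
g=\begin{pmatrix}Wf\\-\Lambda^{-1}QK'Wf\end{pmatrix}.
\end{equation}
The upper block of $(K+M)g$ is $(1-Q)K'Wf+WBf$. By (\ref{alg}) and (\ref{compress}), we then have the exact identity
\begin{equation}
(K+M)g=\begin{pmatrix}WLf\\-\Lambda^{-1}K''QK'Wf\end{pmatrix}.
\label{key}
\end{equation}

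The matrix $M$ is Hermitian and \textit{all its diagonal elements vanish}. This is the reason for using three sets of waves. A scalar potential can supply independent off-diagonal elements, but its diagonal elements are the same for every plane wave.

\section{\label{sec:scalar}Gravitational and gauge fields from one scalar potential}

Define
\begin{equation}
w(x)=\sum_{i\ne j}M_{ij}(x)\,e^{im(k_i-k_j)\cdot x},\qquad
Jf=\sum_{j\in I_1\cup I_2}e^{imk_j\cdot x}\,(Wf)_j .
\label{w}
\end{equation}
The function $w$ is real, with $|w|\le C\Lambda$ and $|\nabla w|\le Cm\Lambda$. Constants in this section do not depend on $m$, $\Lambda$, or $f$. The map $J$ is uniformly bounded. The diagonal terms of $\|Jf\|^2$ sum to $\|f\|^2$, and the others tend to zero by the Riemann--Lebesgue lemma. Thus $J$ is a local identification of fields.

Let $u_0=\sum_le^{imk_l\cdot x}g_l$, with the sum over all $4N$ waves. In the product $wu_0$, the terms with $l=j$ reproduce $Mg$. Therefore
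\begin{equation}
(H_0+w)u_0=\sum_ie^{imk_i\cdot x}\left[(K+M)g-\frac{\Delta g}{2m}\right]_i
+{\sum_{ijl}}'e^{imq_{ijl}\cdot x}M_{ij}g_l ,
\label{u0}
\end{equation}
where $q_{ijl}=k_i-k_j+k_l$, and the prime means $i\ne j$ and $l\ne j$. Direct expansion gives $|q_{ijl}|^2-\kappa^2=2d_{ijl}$, which is nonzero by (\ref{nonres}). According to (\ref{wave}), the last sum in (\ref{u0}) is then cancelled by the leading term of $H_0u_1$, where
\begin{equation}
u_1=-\frac1m{\sum_{ijl}}'\frac{e^{imq_{ijl}\cdot x}M_{ij}g_l}{d_{ijl}} .
\end{equation}
With $u=u_0+u_1$, equation (\ref{key}) yields
\begin{align}
(H_0+w)u-JLf={}&-\frac1\Lambda\sum_{j\in I_3}e^{imk_j\cdot x}\left(K''QK'Wf\right)_j
-\frac1{2m}\sum_je^{imk_j\cdot x}\Delta g_j\nonumber\\
&+\frac1m{\sum_{ijl}}'\frac{e^{imq_{ijl}\cdot x}}{d_{ijl}}\left(iq_{ijl}\cdot\nabla+\frac{\Delta}{2m}\right)(M_{ij}g_l)+wu_1 .
\end{align}
Since $\|g\|_2\le C\|f\|_3$, the four terms are bounded by $C\|f\|_3$ times $\Lambda^{-1}$, $m^{-1}$, $\Lambda/m$, and $\Lambda^2/m$ respectively. Also $\|u-Jf\|\le C(\Lambda^{-1}+\Lambda/m)\|f\|_1$, and $u$ vanishes outside the support of $f$.

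We can also allow a bounded real remainder $r$ in the potential:
\begin{equation}
U=-\tfrac12m\kappa^2+w+r .
\label{U}
\end{equation}
For $1\le\Lambda\le m^{1/2}$ the final estimate is
\begin{equation}
\|u-Jf\|+\|Hu-JLf\|\le C\left(\frac1\Lambda+\frac{\Lambda^2}m+\sup_{\mathrm{supp}\,f}|r|\right)\|f\|_3 .
\label{main}
\end{equation}
The choice $r=0$, $\Lambda=m^{1/3}$ proves result (1). Letting $\Lambda\to\infty$ arbitrarily slowly proves the last statement of result (4).

\section{\label{sec:cond}The condensate}

We must now show that (\ref{U}) can be produced by the condensate itself. In this section $\Lambda=m^{1/3}$.

\subsection{\label{sec:exact}Exact solutions with an internal space}

Let $D\ge5$, with flat internal coordinates which may be periodic. The idea is to give the condensate a very large external wave number $P$, so that it is hardly deflected by its own density. The low-energy field has the same total wave number, but carries most of it in the internal space, and remains sensitive to the density.

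Fix $m$, and let $\mathcal B$ be the ball $|x|<R_m$. By the Stone--Weierstrass theorem there is a finite sum
\begin{equation}
w'=\sum_a2\alpha_a\cos(\omega_a\cdot x+\theta_a),\qquad\alpha_a>0,
\end{equation}
with $|w'-w|\le1/(2m)$ on $\mathcal B$. We include two mutually cancelling terms with $\omega_a=0$, $\alpha_a=1$, and $\theta_a=0,\pi$. Define
\begin{equation}
c_a=2\alpha_a^{1/2}\cos\frac{\omega_a\cdot x+\theta_a}2,\qquad \overline V=2\sum_a\alpha_a,\qquad\text{so that}\qquad\sum_ac_a^2=\overline V+w'\ge4 .
\label{ca}
\end{equation}
For large $P$, choose $P_a\in\mathbb R^4$ with $P_a\cdot\omega_a=0$ and $|P_a|^2=P^2-|\omega_a|^2/4$. Then $e^{iP_a\cdot x}c_a$ is annihilated by $\Delta+P^2$. We look for a solution which is independent of the internal coordinates, of the form
\begin{equation}
\Psi_{0,a}=b^{-1/2}e^{iP_a\cdot x}(c_a+h_a),\qquad V_0=\sum_a|c_a+h_a|^2,\qquad \mu_0=\overline V+\frac{P^2}{2m}.
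\end{equation}

We use the standard high-energy bound on the free resolvent~\cite{agmon}: for each $\chi_1\in C_c^\infty$ there is a constant $C$ such that
\begin{equation}
\left\|\chi_1(-\Delta-P^2-i0)^{-1}\chi_1\right\|_{L^2\to L^2}\le C/P\qquad(P\ge1).
\label{agmon}
\end{equation}
The operator $G_a=e^{-iP_a\cdot x}(-\Delta-P^2-i0)^{-1}e^{iP_a\cdot x}$ obeys the same bound. It is also a convolution, and so commutes with derivatives. Choose $\chi\in C_c^\infty$ equal to 1 on $\mathcal B$, and $\chi_1=1$ on the support of $\chi$. The Leibniz rule then gives $\|\chi G_a\varphi\|_3\le(C/P)\|\varphi\|_3$ for every $\varphi$ supported in $\mathrm{supp}\,\chi$. Here the constants may depend on $m$, but not on $P$.

Now consider the equations
\begin{equation}
h_a=-2m\,\chi\,G_a\left[\chi\,(V_0-\overline V)(c_a+h_a)\right].
\label{fixed}
\end{equation}
In four dimensions $\mathcal H^3$ is a Banach algebra which is continuously embedded in $L^\infty$. The expression in brackets is a cubic polynomial in $h$ and $h^*$, whose coefficients belong to $C_c^\infty$ and do not depend on $P$. It is therefore bounded and Lipschitz on the unit ball of $\mathcal H^3$. For large $P$ the right side of (\ref{fixed}) is a contraction of this ball, and there is a solution with $\|h\|_3\le C/P$.

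Multiply (\ref{fixed}) by $e^{iP_a\cdot x}$ and apply $-\Delta-P^2$ within $\mathcal B$. The result is
\begin{equation}
(-\Delta-P^2)\Psi_{0,a}=-2m(V_0-\overline V)\Psi_{0,a},
\end{equation}
which is exactly (\ref{gp}). The solution is smooth in $\mathcal B$ by elliptic regularity. Furthermore $V_0=\overline V+w'+O(1/P)$ uniformly, so for large $P$ the density is positive by (\ref{ca}).

Finally, choose a large allowed internal momentum $l$, and set $P^2=l^2+m^2\kappa^2$. The potential in (\ref{H}) becomes $U=-\frac12m\kappa^2+V_0-\overline V$. For sufficiently large $l$ this has the form (\ref{U}), with $|r|\le1/m$ on $\mathcal B$. Since $\mathcal B$ contains the support of any given $f$ when $m$ is large, (\ref{main}) proves result (2).

In Ref.~\cite{allen} the mass parameter $m_0$ is also the lattice cutoff, so one may ask whether a large $P$ is admissible. For any $m_0$, the field $(m/m_0)^{1/2}\Psi_0$ solves (\ref{gp}) with mass $m_0$ and chemical potential $(m/m_0)\mu_0$. The operator $H$ is merely multiplied by $m/m_0$, and this factor can be absorbed into the fields. The cutoff can therefore be placed far above both $P$ and $m\kappa$.

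\subsection{\label{sec:four}Approximate solutions in four dimensions}

When $D=4$, the condensate and the low-energy field lie on the same sphere of wave vectors. The response of the condensate to $w$ is no longer negligible, but we can arrange for this response to reproduce $w$.

Write $w=\sum_{\xi\in\Xi}w_\xi(x)e^{im\xi\cdot x}$, where $\Xi=\{k_i-k_j:i\ne j\}$ and $w_{-\xi}=w_\xi^*$. Appendix~\ref{app:B} provides finitely many vectors $q_a$, with $|q_a|=\kappa$, and weights $\gamma_a>0$, such that
\begin{equation}
\sum_a\gamma_aY(q_a,\xi)=1\quad\text{for all }\xi\in\Xi,\qquad
Y(q,\xi)=\frac{4|\xi|^2}{4(q\cdot\xi)^2-|\xi|^4},
\label{crit}
\end{equation}
with no vanishing denominator. They depend only on $\Xi$. Let
\begin{equation}
\Psi_{0,a}=\left(\frac{m\gamma_a}b\right)^{1/2}e^{imq_a\cdot x}(1+\varphi_a),\qquad
\varphi_a=-\frac2m\sum_\xi\frac{w_\xi\,e^{im\xi\cdot x}}{|\xi|^2+2q_a\cdot\xi}.
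\end{equation}
Since $\varphi_a=O(\Lambda/m)$, no component has a zero when $m$ is large. Combining the terms with $\pm\xi$ gives
\begin{equation}
2m\,\mathrm{Re}\,\varphi_a=\sum_\xi Y(q_a,\xi)\,w_\xi\,e^{im\xi\cdot x} .
\end{equation}
By (\ref{crit}), the potential is therefore exactly
\begin{equation}
V_0=m\sum_a\gamma_a+w+r,\qquad r=m\sum_a\gamma_a|\varphi_a|^2=O(\Lambda^2/m).
\end{equation}
With $\mu_0=m\sum_a\gamma_a+\frac12m\kappa^2$ we regain (\ref{U}), so $L$ emerges with error $O(m^{-1/3})$.

To check the equation of motion, note that (\ref{wave}) gives $H_0e^{imq_a\cdot x}=0$ and $H_0(e^{imq_a\cdot x}\varphi_a)=e^{imq_a\cdot x}[-w+O(\Lambda/m)]$. Hence
\begin{equation}
e^{-imq_a\cdot x}H\left[e^{imq_a\cdot x}(1+\varphi_a)\right]=w\varphi_a+r(1+\varphi_a)+O(\Lambda/m)=O(m^{-1/3})
\end{equation}
uniformly on $\mathbb R^4$. This proves result (3). We do not claim that an exact four-dimensional solution lies nearby.

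\section{\label{sec:nec}Conditions that the condensate must satisfy}

In this section $L$ is assumed to emerge from some $H$, with any number of components and any identification $J$. We also assume that $U\ge-\frac12m\kappa^2-o(m)$ for some $\kappa$. In terms of the velocity operator $p=-i\nabla/m$, this gives
\begin{equation}
\|pu\|^2\le\left[\kappa^2+o(1)\right]\|u\|^2+\frac2m\|u\|\,\|Hu\|\qquad(u\in\mathcal H^2).
\label{energy}
\end{equation}
For a smooth real function $\chi$ which is constant outside a compact set,
\begin{equation}
H(\chi u)=\chi Hu-i\nabla\chi\cdot pu-\frac{\Delta\chi}{2m}u,\qquad
L(\chi f)=\chi Lf-i(\partial_\nu\chi)E^\nu f .
\label{comm}
\end{equation}

Let $u$ represent $f$, and choose $\chi\in C_c^\infty$ equal to $x^\mu$ near the support of $f$. Let $u'$ represent $\chi f$, and put $\delta=\chi u-u'$. Since $J$ commutes with $\chi$, we have $\delta\simeq0$, and (\ref{comm}) gives
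\begin{equation}
H\delta\simeq-i\left(\nabla\chi\cdot pu-JE^\mu f\right).
\end{equation}
Each function $\theta_\nu=\partial_\nu(\chi-x^\mu)$ vanishes on the support of $f$, so $\theta_\nu u\simeq0$. Also $H(\theta_\nu u)$ is bounded, by (\ref{energy}) and (\ref{comm}). Applying (\ref{energy}) to $\theta_\nu u$, we find $\theta_\nu\,pu\simeq p(\theta_\nu u)\simeq0$. Thus $\nabla\chi\cdot pu\simeq p^\mu u$, and
\begin{equation}
p^\mu u-JE^\mu f\simeq iH\delta,\qquad\delta\simeq0 .
\label{velocity}
\end{equation}
Both converse results follow from this relation.

\subsection{\label{sec:nogo}Fine structure of the density}

Suppose that $|\nabla U|\le Cm$. By (\ref{res}), the function
\begin{equation}
u=(H-i)^{-2}J(L-i)^2f
\end{equation}
represents $f$, and in addition $H^2u$ is bounded. Then $pHu$ is bounded, by (\ref{energy}). Since $\Delta u=2m(Uu-Hu)\in\mathcal H^1$, we have $p^\mu u\in\mathcal H^2$, and
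\begin{equation}
Hp^\mu u=p^\mu Hu+\frac im(\partial_\mu U)u
\end{equation}
is also bounded. Let $u''$ represent $E^\mu f$, and let $\rho=p^\mu u-u''$. Both $\rho$ and $H\rho$ are bounded, so (\ref{velocity}) implies that
\begin{equation}
\|\rho\|^2=i\langle H\rho,\delta\rangle+o(1)\to0 .
\end{equation}
Thus $p^\mu u\simeq JE^\mu f$ for each $\mu$, and
\begin{equation}
\langle f,E^\mu E^\nu f\rangle=\lim\,\langle p^\mu u,p^\nu u\rangle .
\end{equation}
The right side is symmetric in $\mu$ and $\nu$. Since $f$ is arbitrary, $[E^\mu,E^\nu]=0$ everywhere. For an invertible vierbein, on the other hand, the matrices $E^\mu$ of (\ref{weyl}) span all Hermitian $2\times2$ matrices and cannot commute. This proves result (4).

The external operator of Ref.~\cite{allen} has $U=-\mu_{ext}$, where $\mu_{ext}/m$ is determined by the vierbein. For a fixed smooth vierbein it satisfies the above hypotheses. Its Green's function therefore cannot converge to that of a Weyl field, even if the rotation $J$ is singular. The obstacle is already visible in the definition $mv_\mu=-i\,\mathcal U^{-1}\partial_\mu\mathcal U$, which implies $\partial_\mu v_\nu-\partial_\nu v_\mu=-im[v_\mu,v_\nu]$. Noncommuting velocities of this form cannot vary slowly. Defects can help only through the effect of their cores on the density.

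\subsection{\label{sec:bound}Minimum chemical potential}

We now drop the assumption on $\nabla U$. If $\tilde u$ represents $\tilde f$, then $\langle\tilde u,H\delta\rangle=\langle H\tilde u,\delta\rangle\to0$, so (\ref{velocity}) gives
\begin{equation}
\langle\tilde u,p^\mu u\rangle\to\langle\tilde f,E^\mu f\rangle .
\label{weak}
\end{equation}
Fix a scalar function $\phi\in C_c^\infty$ with $\|\phi\|=1$. Choose representatives $\Theta\zeta$ of $\phi\zeta$ for a basis of vectors $\zeta\in\mathbb C^n$, and extend $\Theta$ linearly. If $\Pi(dk)$ is the joint spectral measure of the $p^\mu$, then $\Theta^\dagger\Pi(dk)\Theta$ is a positive matrix-valued measure on $\mathbb R^4$.

By (\ref{energy}) the second moments of these measures are bounded. A subsequence therefore converges weakly, with convergence of the total mass and the first moments. By (\ref{emerge}), (\ref{weak}), and (\ref{energy}), the limit $F$ satisfies
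\begin{equation}
\int dF=1,\qquad\int k^\mu\,dF=\overline E^\mu\equiv\int d^4x\,|\phi|^2E^\mu,\qquad\int|k|^2\,dF\le\kappa^2 .
\label{moments}
\end{equation}

First suppose that $U=-\frac12m\kappa^2+o(m)$ uniformly. Then
\begin{equation}
\left(|p|^2-\kappa^2\right)u=\frac2m\left[Hu-\left(U+\tfrac12m\kappa^2\right)u\right]\simeq0 ,
\end{equation}
so $F$ is supported on the sphere $|k|=\kappa$. Thus $(1,\overline E)$ is an integral of elements of the closed convex cone $\mathcal C_\kappa$ of Appendix~\ref{app:A}, and $\overline E\in\mathcal K_\kappa$. Letting $\phi$ concentrate at a point gives $E(x)\in\mathcal K_\kappa$ for every $x$. Hence $\kappa\ge\kappa_*$.

Now consider a Weyl field, assuming only the lower bound on $U$. We restrict $F$ to one gauge component and write $dF=(1+y_a(k)\sigma^a)\,d\nu$. Here $\nu$ is a probability measure and $|y|\le1$. Then (\ref{moments}) implies
\begin{equation}
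\overline v_0=\int k\,d\nu,\qquad\overline v_a=\int k\,y_a\,d\nu,\qquad\int|k|\,d\nu\le\kappa .
\end{equation}
Let $t_0,\dots,t_3$ be orthonormal vectors, let $O$ be an orthogonal $3\times3$ matrix, and let $\alpha^2+\beta^2=1$. The vector $\alpha t_0+\beta\sum_{ac}y_aO_{ac}t_c$ has length at most 1, so
\begin{equation}
\alpha\,t_0\cdot\overline v_0+\beta\sum_{ac}O_{ac}\,t_c\cdot\overline v_a\le\kappa .
\label{dual}
\end{equation}
As $\phi$ concentrates at $x$, the averages become the values at $x$. We choose $t_0=v_0/|v_0|$, and take $O$ and $t_c$ from the singular value decomposition $v_a=\sum_cO_{ac}s_ct_c$ at that point. With $s=s_1+s_2+s_3$, (\ref{dual}) becomes $\alpha|v_0|+\beta s\le\kappa$. Optimizing over $\alpha$ and $\beta$ gives
\begin{equation}
\kappa^2\ge|v_0|^2+s^2 .
\label{bound}
\end{equation}

The same argument applies to any finite decomposition (\ref{povm}). Equality is attained by the six-term decomposition
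\begin{equation}
k_{c\pm}=v_0\pm s\,t_c,\qquad F_{c\pm}=\frac{s_c}{2s}\Big(1\pm\sum_aO_{ac}\sigma^a\Big),\qquad c=1,2,3 ,
\end{equation}
for which $\sum F=1$, $\sum kF=v_0+v_a\sigma^a$, and $|k_{c\pm}|^2=|v_0|^2+s^2$. This proves (\ref{threshold}) and completes result (5).

The Bernoulli relation used in Ref.~\cite{allen} is $\mu_{ext}=\frac12m(|v_0|^2+s_1^2+s_2^2+s_3^2)$, which gives $2m$ for a unit vierbein. By (\ref{bound}), the effective chemical potential $\sup(-U)$ must instead be at least $5m-o(m)$. By result (1), any coefficient larger than 5 is sufficient.

\section{\label{sec:concl}Conclusion}

The statistical action (\ref{action}) contains the standard quadratic actions of fermions and scalar bosons, in arbitrary gravitational and gauge backgrounds. They arise from smooth density patterns, without topological defects, and for $D\ge5$ these patterns solve the condensate equation exactly in arbitrarily large regions. Fine structure in the density is necessary, and the minimum chemical potential has been found.

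This generality also limits what the picture predicts. Every compact gauge group can occur, as can every coupling of a scalar to curvature, and different species can be given different metrics. Thus $SO(N)$ unification and a common light cone do not follow from the action and its equation of motion alone. They require a principle which selects the condensate.

Several matters remain open. We have not examined the counting argument that leads to (\ref{action}), and we have not shown that our solutions are stable or statistically favored. The results concern quadratic actions and Green's functions at fixed $\mathrm{Im}\,z\ne0$. They do not determine the vacuum state, the relation between spin and statistics, or the dynamics of the backgrounds. The operator $H$ also has other low-lying modes, including a complex-conjugate copy of the emergent sector. These decouple in (\ref{res}), but would contribute to loops, so we make no claim about anomalies, the cosmological constant, or dark matter. Finally, the rate $m^{-1/3}$ is not claimed to be optimal.

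\appendix

\section{\label{app:A}Wave vectors and weights}

Let $\mathcal C_\kappa$ be the convex cone generated by the elements
\begin{equation}
\mathsf g(k,\zeta)=\left(\zeta\zeta^\dagger,\,k^\mu\zeta\zeta^\dagger\right),\qquad|k|=\kappa,\quad|\zeta|=1,
\end{equation}
in the real vector space of five Hermitian matrices. The generators form a compact set on which the trace of the first entry is 1, so the cone is closed. In (\ref{povm}) we may diagonalize each $F_j$, and write each $k_j$ as a convex combination of two points of the sphere. It follows that $E\in\mathcal K_\kappa$ if and only if $(1,E)\in\mathcal C_\kappa$. In particular, $\mathcal K_\kappa=\kappa\mathcal K_1$ is compact.

The point $(1,0)$ is interior to $\mathcal C_\kappa$. Indeed, for $(S,E)$ near it, the eight matrices $S/8\pm E^\mu/2\kappa$ are positive. When they are assigned to the vectors of length $\kappa$ along the positive and negative coordinate axes, they reproduce $(S,E)$. The same formula shows that $\kappa_*\le4\max_\mu\sup_x\|E^\mu(x)\|$.

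Choose $\kappa'$ with $\kappa_*<\kappa'<\kappa$, and let $\tau=\kappa'/\kappa$. For $E\in\mathcal K_{\kappa'}$,
\begin{equation}
(1,E)=\tau\,(1,E/\tau)+(1-\tau)(1,0),\qquad(1,E/\tau)\in\mathcal C_\kappa .
\end{equation}
The compact set $Z=\{1\}\times\mathcal K_{\kappa'}$ therefore lies in the interior of $\mathcal C_\kappa$. It contains $(1,E(x))$ for every $x$.

Next we choose an infinite sequence $(k_j,\zeta_j)$ which satisfies (\ref{nonres}). Given the earlier vectors, a new vector $k$ must avoid the points $\pm k_j$ and the hyperplanes
\begin{equation}
(k-k_j)\cdot(k_l-k_j)=0\quad(l\ne j),\qquad k\cdot(k_i+k_l)=\kappa^2+k_i\cdot k_l .
\end{equation}
Their normals are nonzero, so the excluded set is nowhere dense in the sphere. We can therefore arrange that the odd and even subsequences are each dense in the set of all pairs $(k,\zeta)$.

For either subsequence, the cones generated by the first $N$ terms increase with $N$, and their union is dense in $\mathcal C_\kappa$. Each point of $Z$ is thus interior to a simplex whose vertices lie in one of these cones. By compactness, there is an $N$ for which $Z$ is interior to both the odd and the even cone. Let $I_1$ and $I_2$ consist of the first $N$ odd and even labels, and let $I_3$ consist of the next $2N$ labels.

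Fix $s=1$ or $2$, and write $\mathsf g_j=\mathsf g(k_j,\zeta_j)$ for $j\in I_s$. If $\mathsf z_0\in Z$, then $\mathsf z_0-\epsilon\sum_j\mathsf g_j$ is still in the finite cone for small $\epsilon>0$. Hence $\mathsf z_0=\sum_j\lambda_j\mathsf g_j$ with every $\lambda_j>0$. The $\mathsf g_j$ span the vector space, so this solution extends to positive affine functions $\lambda_j(\mathsf z)$ near $\mathsf z_0$, with $\sum_j\lambda_j(\mathsf z)\mathsf g_j=\mathsf z$.

A partition of unity preserves both this linear identity and positivity. It gives smooth functions $\lambda_j$ on a neighborhood of $Z$. Evaluating them at $\mathsf z=(1,E(x))$ gives (\ref{weights}), and the required bounds follow from the compactness of $Z$. Notice that $N$, $k_j$, and $\zeta_j$ depend only on $n$, $\kappa$, and $\kappa'$, so one set of waves serves all backgrounds with $\kappa_*<\kappa'$.

\section{\label{app:B}Positive weights for the four-dimensional condensate}

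The function $Y(q,\xi)$ is even in $\xi$, so it is enough to satisfy (\ref{crit}) for one member $\xi_a$ of each pair $\pm\xi$ in $\Xi$. By (\ref{nonres}), $0<|\xi_a|<2\kappa$. The hyperplane $2q\cdot\xi_a=|\xi_a|^2$ therefore cuts the sphere $|q|=\kappa$ in a two-sphere of positive radius.

Different vectors $\xi$ give different hyperplanes $2q\cdot\xi=|\xi|^2$, because $\xi/2$ is the point of the hyperplane nearest the origin. Each of the other hyperplanes meets the two-sphere in at most a circle. We can thus choose a point $q_a^0$ of the two-sphere which lies on none of them.

Now move $q_a$ from $q_a^0$ along the sphere $|q|=\kappa$, in a direction which increases $q\cdot\xi_a$. Then $Y(q_a,\xi_a)$ decreases continuously from $+\infty$, while $Y(q_a,\xi_c)$ remains bounded near $q_a^0$ for $c\ne a$. For every sufficiently small $\epsilon>0$ we can therefore arrange that
\begin{equation}
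Y(q_a,\xi_c)=\epsilon^{-1}\delta_{ac}+O(1).
\end{equation}
This matrix is invertible, and the solution of (\ref{crit}) is $\gamma_a=\epsilon+O(\epsilon^2)>0$. One such $\epsilon$ is fixed, independently of $m$. The number of condensate components is at most $2N(4N-1)$.

\begin{thebibliography}{99}

\bibitem{volovik} G.~E. Volovik, \textit{The Universe in a Helium Droplet} (Oxford University Press, 2003).

\bibitem{horava} P. Ho\v{r}ava, Phys. Rev. Lett. \textbf{95}, 016405 (2005).

\bibitem{allen} R.~E. Allen, ``Predictions of a fundamental statistical picture,'' arXiv:1101.0586.

\bibitem{allen26} R.~E. Allen, ``The cosmological constant, dark matter, and other unsolved problems from a fresh perspective,'' arXiv:2302.10241 (version dated July 2026).

\bibitem{fw} C.~L. Fefferman and M.~I. Weinstein, Commun. Math. Phys. \textbf{326}, 251 (2014).

\bibitem{zmz} C. Zhang, B. Miao, and Y. Zhu, ``Pseudo-magnetic fields and effective dynamics in strained honeycomb structures,'' arXiv:2511.15152.

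\bibitem{fglm} F. Fillion-Gourdeau, E. Lorin, S. MacLean, and M.~A. Mohamed, ``Microlocal derivation of low-energy effective models for tight-binding operators on locally deformed lattices,'' arXiv:2612.41552.

\bibitem{gzz} H. Guo, M. Zhang, and Y. Zhu, ``Three-fold Weyl points in the Schr\"odinger operator with periodic potentials,'' arXiv:2102.08728.

\bibitem{lw} C. Lyman and M.~I. Weinstein, ``Existence and stability of Weyl points,'' arXiv:2610.40963.

\bibitem{meng} L. Meng, ``Approximate eigenfunctions for some aperiodic crystals,'' arXiv:2607.08320.

\bibitem{ruseckas} J. Ruseckas, G. Juzeli\={u}nas, P. \"Ohberg, and M. Fleischhauer, Phys. Rev. Lett. \textbf{95}, 010404 (2005).

\bibitem{anderson} B.~M. Anderson, G. Juzeli\={u}nas, V.~M. Galitski, and I.~B. Spielman, Phys. Rev. Lett. \textbf{108}, 235301 (2012).

\bibitem{dai} J.~X. Dai, B. Wang, J. Chen, Y.~X. Zhao, and H. Xue, ``Realization of arbitrary gauge fields via symmetry-protected zero modes,'' arXiv:2608.11609.

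\bibitem{agq} H. Ammari, Y. Gao, and J. Qiu, ``The Maxwell Bethe-Sommerfeld problem I: Thin-layer induction and results for planar TE modes,'' arXiv:2611.20188.

\bibitem{nr} M.~S. Narasimhan and S. Ramanan, Amer. J. Math. \textbf{83}, 563 (1961).

\bibitem{wz} F. Wilczek and A. Zee, Phys. Rev. Lett. \textbf{52}, 2111 (1984).

\bibitem{ddss} K.~R. Davidson, A. Dor-On, O.~M. Shalit, and B. Solel, Int. Math. Res. Not. \textbf{2017}, 4069 (2017).

\bibitem{busch} P. Busch, Phys. Rev. D \textbf{33}, 2253 (1986).

\bibitem{gm} R.~D. Gill and S. Massar, Phys. Rev. A \textbf{61}, 042312 (2000).

\bibitem{faddeev} L.~D. Faddeev, Vestnik Leningrad. Univ. \textbf{11}, 126 (1956).

\bibitem{chernoff} P.~R. Chernoff, J. Funct. Anal. \textbf{12}, 401 (1973).

\bibitem{agmon} S. Agmon, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2}, 151 (1975), Appendix A.

\end{thebibliography}

\end{document}
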